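\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob*}{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lj}{\mathfrak{j}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Lz}{\mathfrak{z}}
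\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Taut Lie algebras]{Simple modular Lie algebras are taut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50, 17B40}
\keywords{Simple modular Lie algebra, outer derivation, Zassenhaus conjecture, taut Lie algebra}

\begin{abstract}
A Lie algebra $\Lg$ is taut if all homomorphisms $\Lg\ra \Der(\Lg)$ take values in the inner derivations.
Burde and Moens conjectured that this holds for all simple modular Lie algebras, as a substitute for the
Zassenhaus conjecture, which fails in characteristic $2$ and $3$. We prove their conjecture over every
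field of characteristic $p>0$, without using any classification of simple Lie algebras. The proof rests on
a structure theorem for the simple subquotients of $\Out(\Lg)$, where $\Lg$ is simple over an algebraically
closed field. Each of them embeds in a Jacobson-Witt algebra in at most $1+2\log_2\dim \Lg$ variables.
Exactly two simple Lie algebras are subquotients of their own outer derivation algebra, namely the short
root ideals of $G_2$ for $p=3$ and of $F_4$ for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

A commutative post-Lie algebra structure, or {\em CPA-structure}, on a Lie algebra $\Lg$ is a commutative
product whose left multiplications define a homomorphism $\Lg\ra \Der(\Lg)$. For a simple Lie algebra of
characteristic zero such a homomorphism is automatically inner. In characteristic $p>0$ one has to understand
the outer derivation algebra $\Out(\Lg)$. Zassenhaus \cite{ZAS} conjectured in $1939$ that $\Out(\Lg)$ is
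solvable whenever $\Lg$ is simple, in analogy with the Schreier conjecture for finite simple groups.
Burde and Moens \cite{BM} deduced this for central simple Lie algebras of characteristic $p>3$ from the
Block-Wilson-Strade-Premet classification. They also pointed out two counterexamples, of dimension $7$ for $p=3$
and of dimension $26$ for $p=2$. Both satisfy $\Out(\Lg)\cong \Lg$. Burde, Moens and P\'aez-Guill\'an \cite{BMP}
later found an infinite family of counterexamples for $p=3$. Outer derivations have been computed for many other
families in small characteristic, see \cite{BGLL,BMP}. But no classification is available for $p=2$ or $p=3$, so
such computations cannot give a statement about all simple Lie algebras.

Burde and Moens therefore proposed a weaker property. They call $\Lg$ {\em taut} if every homomorphism
$\Lg\ra \Der(\Lg)$ has its image in $\Inn(\Lg)$, and they conjecture that all simple modular Lie algebras are
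taut \cite[Conjecture 4.8]{BM}. This follows if $\Out(\Lg)$ is solvable or has smaller dimension than $\Lg$.
They verified it by computer for $\mathfrak{psl}_3(\F_3)$, and left it open for the algebra of dimension $26$.

We prove this conjecture over all fields of characteristic $p>0$, see Theorem \ref{taut}. The main step is
Theorem \ref{main}. It shows that a simple subquotient $\Ls$ of $\Out(\Lg)$ forces the root spaces of $\Lg$ to be
large, in one of three precise ways. It holds in every prime characteristic and needs no classification. One
consequence is that $\Ls$ is a Lie algebra of vector fields in at most $1+2\log_2\dim\Lg$ variables, see Corollary
\ref{log}. Another is that the two counterexamples above are the only simple Lie algebras over an algebraically
closed field which are subquotients of their own outer derivation algebra, see Corollary \ref{self}.
The second ingredient is an inequality in the opposite direction: a simple Lie algebra of vector fields in
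$n$ variables has generic root spaces of dimension less than $p^n$, see Corollary \ref{mn}.

Several of our tools are classical. Studying one root and its multiples at a time, and estimating root spaces
by representations of Heisenberg algebras, goes back to the classification theory, see \cite{BW,SKR,STR}.
The reduction in Proposition \ref{solv} is modelled on that of Hall and Higman \cite{HH} for finite groups.
Proposition \ref{nonsolv} uses Kac's construction of a graded Lie algebra from its local part \cite{KAC}.

\section{Preliminaries}

Lie algebras and modules are finite-dimensional, apart from the free Lie algebras in Proposition \ref{nonsolv}.
Simple Lie algebras are non-abelian, and we identify a simple Lie algebra $\Lg$ with $\Inn(\Lg)$. Unless another
field is mentioned, we work over an algebraically closed field $\F$ of characteristic $p>0$. The last term of the derived
series of $\La$ is denoted by $\La^{(\infty)}$. A {\em section} of a Lie algebra is a quotient of a subalgebra.
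A simple section is always a quotient of a perfect subalgebra.

\begin{defi}
The {\em multiplicity} $m(\La)$ of a Lie algebra $\La$ is the least integer $m$ such that, for some
$x\in \La$, all eigenvalues of $\ad(x)$ have algebraic multiplicity at most $m$.
\end{defi}

\begin{lem}\label{cartan}
Every Lie algebra $\La$ has a Cartan subalgebra $\Lh$ such that all root spaces, including $\Lh$, have
dimension at most $m(\La)$.
\end{lem}

\begin{proof}
Having no root of multiplicity greater than $m$ is an open condition on monic polynomials of a given degree.
Hence $m(\La)$ is attained by a regular element $x$. The Fitting null component of $\ad(x)$ is a Cartan
subalgebra, and each of its root spaces lies in a generalized eigenspace of $\ad(x)$.
\end{proof}

\begin{ex}\label{dk}
Let $p=2$. Then $\mathfrak{sp}_{2k}$ consists of the block matrices
$\left(\begin{smallmatrix} A & B\\ C & A^t\end{smallmatrix}\right)$ with $B$ and $C$ symmetric. In its second
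derived algebra, $B$ and $C$ have zero diagonal and $A$ has trace zero. Let $\Ld_k$ be the algebra of all
such matrices, modulo the scalar matrices among them. Every simple section of $\mathfrak{sp}_{2k}$ is then a
section of $\Ld_k$. The dimension of $\Ld_k$ is $2k^2-k-1$ for odd $k$ and $2k^2-k-2$ for even $k$.
For $k\ge 3$ it is the simple constituent of the Chevalley algebra of type $D_k$, see \cite{HOG}.
A generic diagonal element of $\Ld_5$ has the eigenvalue $0$ and ten eigenvalues $a_i+a_j$, each with
multiplicity $4$. So $m(\Ld_5)\le 4$.
\end{ex}

\begin{defi}\label{short}
Let $G$ be the simple algebraic group of type $G_2$ if $p=3$, and of type $F_4$ if $p=2$. The ideal $\Lj$ of
$\Lie(G)$ generated by the short root vectors is called a {\em short root algebra}.
\end{defi}

We use the following known facts, see \cite[Propositions 3.5 and 3.8]{BM} and \cite{HOG}. The algebra $\Lj$
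is simple of dimension $7$, respectively $26$, it is defined over $\F_p$, and
\[
\Der(\Lj)=\Lie(G),\qquad \Out(\Lj)\cong \Lj .
\]
The long roots define a subgroup $H=SL_3$, respectively $H={\rm Spin}_8$. If $\Ll=\Lie(H)$ has center $\Lz$, then
$\Lie(G)=\Lj+\Ll$ and $\Lj\cap \Ll=\Lz$. Thus $\Lj\cong \Ll/\Lz$ is $\mathfrak{psl}_3$, respectively $\Ld_4$.

The next two lemmas are well known, and we include their short proofs. The first is a special case of
Blattner's theory of induced modules \cite{BLA}. The second is due to Winter \cite{WIN}, following Kreknin.

\begin{lem}\label{blattner}
Let $\Lb$ be an ideal of $\La$, let $M$ be an $\La$-module, and let $0\neq v\in M$ satisfy $bv=\chi(b)v$
for all $b\in \Lb$. Let $c$ be the dimension of $\La\chi=\{\chi([x,\cdot\,])\mid x\in \La\}\subseteq \Lb^*$.
Then $\dim M\ge p^c$.
\end{lem}

\begin{proof}
Choose $x_1,\ldots ,x_c\in \La$ and $b_1,\ldots ,b_c\in \Lb$ with $\chi([b_i,x_j])=\delta_{ij}$. Let $M_r$ be
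spanned by the vectors $y_1\cdots y_sv$ with $y_i\in \La$ and $s\le r$. The operator $b_i-\chi(b_i)$ maps $M_r$
to $M_{r-1}$. Modulo $M_{|a|-2}$ it maps $x^av=x_1^{a_1}\cdots x_c^{a_c}v$ to $a_ix^{a-\ep_i}v$. Hence
$\prod_i (b_i-\chi(b_i))^{a_i}$ maps $x^av$ to $a!\,v$, and it kills $x^{a'}v$ if $a'\neq a$ and $|a'|\le |a|$.
So the vectors $x^av$ with $0\le a_i<p$ are linearly independent.
\end{proof}

\begin{lem}\label{winter}
Let $\La=\La_0\oplus \cdots \oplus \La_{p-1}$ be graded by $\Z/p$. If $\La_0$ acts nilpotently on $\La$,
then $\La$ is solvable.
\end{lem}

\begin{proof}
Replacing $\La$ by $\La^{(\infty)}$, we may assume that $\La$ is perfect. Let $\Lb_k$ be the subalgebra generated by
$\La_0$ and $\La_k,\ldots ,\La_{p-1}$, so that $\Lb_1=\La$. Suppose that $\Lb_k=\La$ with $k<p$. Then $\La=[\La,\La]$ is
the sum of the $[\La_i,\La]$ with $i=0$ or $i\ge k$. It follows that
\[
\La_k=[\La_0,\La_k]+\sum_{k<i<p}[\La_i,\La_{p+k-i}]\subseteq [\La_0,\La_k]+\Lb_{k+1}.
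\]
Since $\La_0$ acts nilpotently, we get $\La_k\subseteq \Lb_{k+1}$ and $\Lb_{k+1}=\La$. So $\La=\Lb_p=\La_0$ is
nilpotent and perfect, hence zero.
\end{proof}

\section{Subalgebras of Jacobson-Witt algebras}

For $n\ge 1$ let $\CO_n=\F[x_1,\ldots ,x_n]/(x_1^p,\ldots ,x_n^p)$, and let $W_n=\Der(\CO_n)$ be the Jacobson-Witt
algebra. Let $W_{n,0}$ be the stabilizer of the maximal ideal of $\CO_n$. A subalgebra $\Lb$ of $W_n$ is called
{\em transitive} if $\Lb+W_{n,0}=W_n$.

\begin{prop}\label{witt}
Let $\La$ be a subalgebra of $W_n$ whose normalizer in $W_n$ is transitive. Then $m(\La)<p^n$.
\end{prop}

\begin{proof}
We first reduce to a multihomogeneous algebra. The algebra $W_n$ is $\Z^n$-graded, where $x^a\partial_i$ has
multidegree $a-\ep_i$. Give the $x_i$ positive integral weights $w_i$ with $\max w_i<2\min w_i$, such that
distinct multidegrees occurring in $W_n$ have distinct weights. Let $\La'$ be spanned by the terms of lowest weight of the
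elements of $\La$. It is a multihomogeneous subalgebra. All weights in $W_{n,0}$ are greater than all $-w_i$. By
transitivity, each $\partial_i$ is therefore the lowest term of an element normalizing $\La$, and so
$[\partial_i,\La']\subseteq \La'$.

Moreover $\La'$ is the limit, in the Grassmannian, of the images of $\La$ under the automorphisms
$x_i\mapsto s^{w_i}x_i$ as $s\ra 0$. Every element of $\La'$ extends to a section of this family of subalgebras.
The openness used in Lemma \ref{cartan} gives $m(\La)\le m(\La')$. So we may assume that $\La=\La'$.

Let $\Lt=\La\cap \langle x_1\partial_1,\ldots ,x_n\partial_n\rangle$, and let $\tau_i\in \Lt^*$ be the weight of $x_i$.
The eigenspaces of a generic element of $\Lt$ are the weight spaces of $\Lt$. We will show that those in $\La$ have
dimension less than $p^n$.

Write $j\preceq i$ if $j=i$ or $x_j\partial_i\in \La$. This relation is transitive, because
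$[x_j\partial_i,x_i\partial_k]=x_j\partial_k$ for $j\neq k$. Number its equivalence classes $B_1,\ldots ,B_r$ so that
$j\in B_s$, $i\in B_t$ and $j\preceq i$ imply $s\le t$. Suppose that $x^a\partial_i$ occurs in a multihomogeneous element
of $\La$, and that $a_j>0$ for some $j\neq i$. Applying $\partial^{a-\ep_j}$ to this element gives a nonzero multiple of
$x_j\partial_i$, so that $j\preceq i$.

Fix $s$, and put $b=|B_s|$ and $n_s=|B_1|+\cdots +|B_{s-1}|$. Let $\La_s$ be the projection of $\La$ obtained by keeping only
the terms in $\partial_i$ with $i\in B_s$. We have just shown that
\[
\La_s\subseteq \CO_{n_s}\otimes W_b,
\]
where the first factor involves the variables in $B_1,\ldots ,B_{s-1}$ and the second those in $B_s$. We claim that
the weight spaces of $\La_s$ have dimension at most $p^{n_s}(p^b-1)$. Since $\La\subseteq \bigoplus_s \La_s$ and
these bounds add up to $p^n-1$, the claim will finish the proof.

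If the $\tau_i$ with $i\in B_s$ are linearly independent over $\F_p$, then the weight spaces of $W_b$ have dimension
at most $b\le p^b-1$, and the claim follows. Suppose that they are dependent. For $i,j\in B_s$ we have
$x_i\partial_i-x_j\partial_j\in \Lt$. Hence the only relation, up to a scalar, is $\sum_{i\in B_s}\tau_i=0$.
So the nonzero weight spaces of $\CO_b$ have dimension $p$, and those of $W_b$ have dimension $bp$.

The partial divergence ${\rm div}(\sum_i f_i\partial_i)=\sum_{i\in B_s}\partial_if_i$ commutes with all $\partial_j$, and it
vanishes on $\Lt$. It then vanishes on $\La$. Indeed, if a multihomogeneous $y\in \La$ had divergence $cx^a\neq 0$, then
$\partial^ay$ would be an element of $\Lt$ with nonzero divergence. Thus $\La_s$ lies in the tensor product of $\CO_{n_s}$ with
the kernel of ${\rm div}\colon W_b\ra \CO_b$. The image of this map has codimension one. So the weight spaces of its kernel have
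dimension at most $bp-(p-1)$. This is at most $p^b-1$ for all $b\ge 1$, which proves the claim.
\end{proof}

\begin{ex}
The bound is attained for $p=2$. The algebra $\sum_i \F[x_1,\ldots ,x_{i-1}]\partial_i\subseteq W_n$ is transitive and
nilpotent, and it has dimension $2^n-1$.
\end{ex}

For a simple Lie algebra $\Ls$ let $\Ls_p$ be the restricted subalgebra of $\Der(\Ls)$ generated by $\Ls$.
We have $[\Ls_p,\Ls_p]=\Ls$, and every nonzero ideal of $\Ls_p$ contains $\Ls$. In particular $\Ls_p$ has no
proper nonzero restricted ideal.

\begin{defi}
We denote by $n(\Ls)$ the least codimension of a proper restricted subalgebra of $\Ls_p$.
\end{defi}

\begin{cor}\label{mn}
Let $\Ls$ be simple and $n=n(\Ls)$. Then $\Ls_p$ is isomorphic to a transitive restricted subalgebra of $W_n$, and
$m(\Ls)<p^n$.
\end{cor}

\begin{proof}
Let $\mathfrak{p}$ be a restricted subalgebra of codimension $n$. The restricted coinduced module
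${\rm Hom}_{u(\mathfrak{p})}(u(\Ls_p),\F)$ is an algebra isomorphic to $\CO_n$. On it $\Ls_p$ acts by derivations,
and $\mathfrak{p}$ is the stabilizer of the maximal ideal, see \cite[Chapter 2]{STR}. The action is thus transitive.
It is faithful because its kernel is a proper restricted ideal. Now apply Proposition \ref{witt} to $\La=\Ls$.
\end{proof}

\section{Simple sections of the outer derivation algebra}

In this section $\Lg$ is a simple Lie algebra, $\Ls$ is a simple section of $\Out(\Lg)$, and $n=n(\Ls)$.
We fix any Cartan subalgebra $\Lh$, with root space decomposition $\Lg=\bigoplus_\al \Lg_\al$ and $\Lg_0=\Lh$.
Here $\al(h)$ is the unique eigenvalue of $h\in \Lh$ on $\Lg_\al$. It need not be linear in $h$. We put
\[
m=\max_\al \dim \Lg_\al,
\]
where $\al=0$ is included.

The semisimple parts of the operators $\ad(h)$ with $h\in \Lh$ generate a torus $T\subseteq \Lg_p$, whose weight
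spaces in $\Lg$ are the $\Lg_\al$. Let $C$ be the centralizer of $T$ in $\Der(\Lg)$. It preserves each $\Lg_\al$.
Since $[T,\Der(\Lg)]\subseteq \Lg$, we have $\Der(\Lg)=\Lg+C$. So $\Ls$ is a section of $C$.

\begin{lem}\label{S}
There is a nonzero restricted subalgebra $S$ of $C$ with the following properties, where $V$ is any restricted $S$-module.
\begin{itemize}
\item[(1)] A proper restricted subalgebra of $S$ has codimension at least $n$, and it does not contain $S^{(\infty)}$.
\item[(2)] We have $S(SV)=SV$.
\item[(3)] If $SV\neq 0$, then $\Ls$ is a section of the image of $S$ in $\mathfrak{gl}(V)$, and $\dim V>n$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\Ls=\La/\Lb$ with $\La\subseteq C$. The restricted subalgebra generated by $\La$ acts on $\La/\Lb$ with image $\Ls_p$.
Among the restricted subalgebras of $C$ admitting a restricted epimorphism $\pi$ onto $\Ls_p$, let $S$ be one of least dimension.
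Then $\pi$ maps proper restricted subalgebras of $S$ to proper restricted subalgebras of $\Ls_p$.
Since $\pi(S^{(\infty)})=\Ls$, this gives $(1)$.

By $(1)$, the perfect algebra $S^{(\infty)}$ generates $S$ as a restricted algebra. So $SV=S^{(\infty)}V$, and $(2)$ follows.
If $SV\neq 0$, then $\pi$ maps the kernel of the action to a proper restricted ideal of $\Ls_p$, hence to zero.
So $\Ls_p$ is a quotient of the image of $S$. In particular this image is non-abelian, and some line in $V$ is not invariant.
The stabilizer of this line is a proper restricted subalgebra of codimension less than $\dim V$. This gives $(3)$.
\end{proof}

We fix such an algebra $S$. All $S$-modules below are restricted, since they are obtained from $\Lg$ by taking subquotients and duals.

\begin{lem}\label{ideal}
Let $\La$ be an $S$-invariant subalgebra of $\Lg$. Then $S\La+[S\La,S\La]$ is an ideal of $\La$.
\end{lem}

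\begin{proof}
By Lemma \ref{S}, $S\La$ is spanned by the elements $Du$ with $D\in S$ and $u\in S\La$. For $y\in \La$ we have
$[Du,y]=D[u,y]-[u,Dy]$. Hence $[S\La,\La]\subseteq S\La+[S\La,S\La]$. By the Jacobi identity,
$[[S\La,S\La],\La]\subseteq [S\La,\La]$.
\end{proof}

For a root $\ga$, or for $\ga=0$, we put
\[
\Lg(\ga)=\sum_{j\in \F_p}\Lg_{j\ga},\qquad E(\ga)=S\Lg(\ga),\qquad Q(\ga)=E(\ga)+[E(\ga),E(\ga)].
\]
Then $Q(\ga)$ is an ideal of $\Lg(\ga)$, invariant under $S$ and $T$. It is generated as a Lie algebra by
$E(\ga)=[S,E(\ga)]$. So we have the following property.
\begin{equation}\label{triv}
\text{If $S$ acts trivially on a $(Q(\ga)+S)$-module, then so does $Q(\ga)$.}
\end{equation}
We distinguish two cases, according to whether $Q(\ga)$ is solvable or not.

\subsection{Solvable type}
Here we find either a large induced module or a Heisenberg algebra on which $S$ acts.

\begin{prop}\label{solv}
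Suppose that $Q(\ga)$ is solvable and does not act nilpotently on $\Lg$. Then either $p^n\le m$, or $\Ls$ is a section of
$\mathfrak{sp}_{2k}$ for some $k$ with
\[
n<2k,\qquad p^{k-1}\le m,\qquad p^k+2k+1\le \dim \Lg .
\]
\end{prop}

\begin{proof}
Write $Q=Q(\ga)$. Let $M$ be a composition factor of $\Lg$ under $Q+S+T$ on which $Q$ acts non-trivially. The weights of $M$
lie in a single coset of $\F_p\ga$. So the weight spaces of $M$ have dimension at most $m$, and $\dim M\le pm$.
Let $\ov{Q}\subseteq I\subseteq A$ be the images of $Q$, $Q+S$ and $Q+S+T$ in $\mathfrak{gl}(M)$. Both $\ov{Q}$ and $I$
are ideals of $A$, and $[S,\ov{Q}]\neq 0$.

Choose an ideal $B\subseteq \ov{Q}$ of $A$ which is minimal subject to $[S,B]\neq 0$. By Lemma \ref{S}, $S$ does not
centralize $[S,B]$, and so it does not centralize the ideal $[I,B]$. Hence
\begin{equation}\label{IB}
[I,B]=B.
\end{equation}
Since $B$ is solvable, the ideal $Z=[B,B]$ is smaller than $B$. So $S$ centralizes $Z$, and $[I,Z]=0$ by \eqref{triv}.

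{\it Case 1:} $Z\neq 0$. Let $z\neq 0$ be a weight vector for $T$ in $Z$. Its kernel in $M$ is $A$-invariant, so $z$ is
invertible. Let $M'\neq 0$ be a common eigenspace of $Z$ in $M$, with eigenvalue $\zeta\in Z^*$. It is $I$-invariant, and
$\zeta(z)\neq 0$. Thus $\om(x,y)=\zeta([x,y])$ is a nonzero $I$-invariant alternating form on $B$. Its radical contains $Z$.
Let $V$ be the quotient of $B$ by this radical, and let $\dim V=2k$. By \eqref{triv} and \eqref{IB}, $S$ acts non-trivially on $V$.
So $\Ls$ is a section of $\mathfrak{sp}(V)$, and $n<2k$.

The preimage in $B$ of a Lagrangian subspace of $V$ is an ideal of $B$, and it acts on $M'$ by commuting operators. Applying
Lemma \ref{blattner} to a common eigenvector gives $p^k\le \dim M\le pm$. Finally, a preimage of $z$ in $Q$ acts invertibly on
$M$ and as zero on $B$, and both are subquotients of $\Lg$ for this operator. Hence
\[
\dim \Lg\ge \dim M+\dim B\ge p^k+2k+1.
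\]

{\it Case 2:} $Z=0$. Let $\chi\in B^*$ be the eigenvalue of a common eigenvector of $B$ in $M$. The vectors killed by $B$
form a proper submodule of $M$, so $\chi\neq 0$. By Lemma \ref{blattner} we have $p^{\dim A\chi}\le pm$. It therefore suffices
to show that $\dim A\chi>n$ or $p^n\le m$.

Suppose first that $S\chi=0$. Then $A\chi$ is an $S$-submodule of $B^*$, because $D(x\chi)=[D,x]\chi$ for $D\in S$ and $x\in A$.
If $S$ acted trivially on it, then $E(\ga)=[S,E(\ga)]$ would kill $\chi$. This would give $I\chi=0$, contrary to \eqref{IB}.
So $\dim A\chi>n$ by Lemma \ref{S}.

Suppose next that $S\chi\neq 0$ and $T\chi\neq 0$. The space
\[
P=\{D\in S\mid D\chi\in T\chi\}
\]
is a restricted subalgebra of $S$, since it is the projection of the stabilizer of $\chi$ in the direct product $S\times T$.
As $T$ is central in this product, $[P,P]$ kills $\chi$. If $P=S$, then the stabilizer of $\chi$ in $S$ would contain
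$S^{(\infty)}$, contrary to Lemma \ref{S}. So $P\neq S$, and
\[
\dim A\chi\ge \dim S/P+\dim T\chi>n.
\]

Suppose finally that $S\chi\neq 0$ and $T\chi=0$. Then $\chi$ vanishes on the $S$-invariant complement $[T,B]$ of the zero
weight space $B_0$. So its restriction $\chi_0$ to $B_0$ satisfies $S\chi_0\neq 0$, and $\dim S\chi_0\ge n$ by Lemma \ref{S}.
The $\chi$-eigenspace in $M$ is $T$-invariant, so it meets some weight space $M_\be$ non-trivially. Both $S$ and $B_0$ preserve $M_\be$.
Lemma \ref{blattner} now gives $p^n\le \dim M_\be\le m$.
\end{proof}

\subsection{Non-solvable type}
In characteristic $2$ this case is ruled out by the Jacobi identity. In odd characteristic it produces many linearly independent commutators.

\begin{prop}\label{nonsolv}
Suppose that $Q(0)$ acts nilpotently on $\Lg$, and that $Q(\ga)$ is not solvable for some root $\ga$. Then $p>2$.
Moreover, after replacing $\ga$ by a nonzero multiple, there is an integer $d>n$ such that $\Ls$ is a section of $\mathfrak{sl}_d$ and
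\[
\dim \Lg_{\pm k\ga}\ge \binom{d}{k}\quad \text{ for } 1\le k\le d.
\]
\end{prop}

\begin{proof}
By Engel's theorem, $\ga$ vanishes on an ideal of $\Lh$ if and only if this ideal kills a given irreducible $\Lh$-subquotient
of $\Lg_{j\ga}$, where $j\neq 0$. So all these subquotients have the same kernel $\Ln$ in $\Lh$. It is the largest ideal of $\Lh$ acting nilpotently
on $\Lg(\ga)$. By assumption $S\Lh\subseteq Q(0)\subseteq \Ln$. We have
\[
Q(\ga)\cap \Lh=Q(0)+\sum_{j\neq 0}[S\Lg_{j\ga},S\Lg_{-j\ga}].
\]
By Lemma \ref{winter} this is not contained in $\Ln$. Replacing $\ga$ by a multiple, we may assume that
$[S\Lg_\ga,S\Lg_{-\ga}]\not\subseteq \Ln$.

In the rest of the proof, modules are modules over $\Lh+S$. The ideal $\Ln$ kills every irreducible subquotient of $\Lg_{\pm \ga}$.
So the actions of $\Lh$ and $S$ commute on such a subquotient. It therefore has the form $X\otimes V$, where $X$ is a faithful
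irreducible $\Lh/\Ln$-module and $V$ is an irreducible $S$-module.

For a submodule $U$ of $\Lg$, let $U^\circ$ be the submodule generated by $SU$. We call $U$ {\em full} if $U=U^\circ$. By Lemma \ref{S},
$U^\circ$ is always full. If $X\otimes V$ is a quotient of a full module, then $SV\neq 0$.

Assume that $p=2$, and let $U=\Lg_\ga^\circ$. Then $[U,U]\not\subseteq \Ln$. Let $u\mapsto \ov{u}$ be a map of $U$ onto an irreducible
quotient $X\otimes V$. Since $\mathfrak{gl}_2$ is solvable, Lemma \ref{S} gives $\dim V\ge 3$. Let $a,b\in U$ have images
$x_1\otimes v_1$ and $x_2\otimes v_2$, possibly zero. Such elements span $U$. Choose $v\in V$ outside $\langle v_1,v_2\rangle$.
Given $x\in X$, choose $c\in U$ with $\ov{c}=x\otimes v$. Since $[U,U]\subseteq \Lh$, the Jacobi identity gives
\[
([a,b]x)\otimes v=[b,c]\ov{a}+[c,a]\ov{b}\in X\otimes \langle v_1,v_2\rangle .
\]
So $[a,b]$ kills $X$. It follows that $[U,U]\subseteq \Ln$, a contradiction. Hence $p>2$.

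Choose full submodules $U_{\pm}\subseteq \Lg_{\pm \ga}$ with $[U_-,U_+]\not\subseteq \Ln$, of least total dimension. The pairing
$U_-\times U_+\ra \Lh/\Ln$ is $\Lh$-equivariant and $S$-invariant. If $U$ is a proper submodule of $U_+$, then
$[U_-,U^\circ]\subseteq \Ln$ by minimality. Hence $[SU_-,U]\subseteq \Ln$, and then $[U_-,U]\subseteq \Ln$ because $U_-$ is full.
The same argument applies with the signs exchanged. So the quotients $\ov{U}_\pm$ of $U_\pm$ by the two radicals of the pairing are irreducible.
By Schur's lemma we can write $\ov{U}_+=X_+\otimes V$ and $\ov{U}_-=X_-\otimes V^*$, with the pairing given by
\[
[y\otimes f,x\otimes v]=f(v)\,\psi(y,x)
\]
for a bilinear map $\psi\colon X_-\times X_+\ra \Lh/\Ln$. The values of $\psi$ span a nonzero ideal of $\Lh/\Ln$, so that
\begin{equation}\label{span}
\psi(X_-,X_+)X_{\pm}=X_{\pm}.
\end{equation}
Let $d=\dim V$. By Lemma \ref{S} we have $d>n$, and $\Ls$ is a section of $\mathfrak{sl}_d$.

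Let $\CL=\bigoplus_{k\ge 1}\CL^k$ be the free Lie algebra on $\ov{U}_+$. The algebra $\Lh/\Ln$ acts on it by derivations. For $b\in \ov{U}_-$, the
map $a\mapsto [b,a]$ on $\CL^1$ extends to a derivation $\delta_b\colon \CL\ra (\Lh/\Ln)\ltimes \CL$. It maps $\CL^k$ to $\CL^{k-1}$ for $k\ge 2$.
Let $\CR^k\subseteq \CL^k$ be the common kernel of all products $\delta_{b_1}\cdots \delta_{b_{k-1}}$, with $\CR^1=0$.

The same construction applies to $U_\pm$ and $\Lh$, and gives a free Lie algebra $\widetilde{\CL}$. The natural maps
$\widetilde{\CL}\ra \CL$ and $\widetilde{\CL}\ra \Lg$ carry $\delta_b$ to $\delta_{\ov{b}}$ and to $\ad(b)$, respectively. The second map is
injective in degree one. So an element of $\widetilde{\CL}^k$ which vanishes in $\Lg$ is mapped into $\CR^k$. Therefore
\[
\dim \Lg_{k\ga}\ge \dim \CL^k/\CR^k .
\]

Choose dual bases $(v_i)$ of $V$ and $(f_i)$ of $V^*$. Giving $X_+\otimes v_i$ the degree $\ep_i$ defines a $\Z^d$-grading of $\CL$,
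for which $\CR^k$ is graded. For distinct indices $i_1,\ldots ,i_k$, let $P(i_1,\ldots ,i_k)$ be spanned by the products
\[
[\cdots [[x_1\otimes v_{i_1},x_2\otimes v_{i_2}],x_3\otimes v_{i_3}],\ldots ,x_k\otimes v_{i_k}].
\]
For $k\ge 2$ and $b=y\otimes f_{i_1}$, the map $\delta_b$ replaces the innermost bracket by $\psi(y,x_1)x_2\otimes v_{i_2}$. By \eqref{span}, the
resulting elements span $P(i_2,\ldots ,i_k)$. By induction, $P(i_1,\ldots ,i_k)\not\subseteq \CR^k$. So $\CL^k/\CR^k$ has at least
$\binom{d}{k}$ nonzero homogeneous components. This proves the inequality for $k\ga$, and the one for $-k\ga$ follows by symmetry.
\end{proof}

\subsection{Summary}
The two propositions combine to the following structure theorem.

\begin{thm}\label{main}
Let $\Lg$ be a simple Lie algebra over an algebraically closed field of characteristic $p>0$. Let $m$ be the largest dimension of a
root space, including $\Lh$, for some Cartan subalgebra $\Lh$. Let $\Ls$ be a simple section of $\Out(\Lg)$, and let $n=n(\Ls)$.
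Then one of the following holds.
\begin{itemize}
\item[(a)] We have $p^n\le m$.
\item[(b)] The algebra $\Ls$ is a section of $\mathfrak{sp}_{2k}$, where $n<2k$, $p^{k-1}\le m$ and $p^k+2k+1\le \dim \Lg$.
\item[(c)] We have $p>2$, the algebra $\Ls$ is a section of $\mathfrak{sl}_d$ with $n<d$, and some root $\ga\neq 0$ satisfies
$\dim \Lg_{\pm k\ga}\ge \binom{d}{k}$ for $1\le k\le d$.
\end{itemize}
\end{thm}

\begin{proof}
Since $\Lg$ is simple and $S\Lg\neq 0$, Lemma \ref{ideal} gives $\Lg=S\Lg+[S\Lg,S\Lg]$. Taking the zero weight space, we obtain
\[
\Lh=\sum_\ga \, (Q(\ga)\cap \Lh).
\]
The summands are ideals of $\Lh$. If all of them acted nilpotently on $\Lg$, then so would $\Lh$, and we would have $\Lg=\Lh$.
So some $Q(\ga)$ does not act nilpotently. If this is the case for $Q(0)\subseteq \Lh$, then Proposition \ref{solv} applies with $\ga=0$.
Otherwise either Proposition \ref{solv} or Proposition \ref{nonsolv} applies to $\ga$.
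\end{proof}

\begin{cor}\label{log}
Every simple section of $\Out(\Lg)$ embeds in $W_n$ for some
\[
n\le 1+2\log_2 m(\Lg)\le 1+2\log_2\dim \Lg .
\]
\end{cor}

\begin{proof}
Choose $\Lh$ as in Lemma \ref{cartan}. In cases (a) and (b) the bound on $n(\Ls)$ is immediate. In case (c) we have $d\ge 2$, so that
$2^{d/2}\le \binom{d}{\lfloor d/2\rfloor}\le m$. The embedding is given by Corollary \ref{mn}.
\end{proof}

\begin{thm}\label{small}
Let $\Lg$ be simple, and let $\Ls$ be a simple section of $\Out(\Lg)$ with $\dim \Ls\ge \dim \Lg$ and $m(\Ls)\ge m(\Lg)$.
Then $p\le 3$ and $\Ls$ is a short root algebra.
\end{thm}

\begin{proof}
We apply Theorem \ref{main} with $\Lh$ as in Lemma \ref{cartan}, so that $m\le m(\Lg)\le m(\Ls)$. Case (a) is impossible, since
$m(\Ls)<p^n$ by Corollary \ref{mn}.

Consider case (b). If $p>2$, then $\dim \Ls\le 2k^2+k<p^k+2k+1\le \dim \Lg$, a contradiction. If $p=2$, then $\Ls$ is a section of $\Ld_k$ by
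Example \ref{dk}, and
\[
2^k+2k+1\le \dim \Ls\le \dim \Ld_k .
\]
For $k=1,\ldots ,6$ the left side is $5,9,15,25,43,77$, and the right side is $0,4,14,26,44,64$. For larger $k$ the left side remains larger
than the right side. So $k$ is $4$ or $5$, and $\Ls$ is a quotient of a perfect subalgebra of codimension at most one in $\Ld_k$.
A perfect subalgebra of codimension one is an ideal, since it acts trivially on the quotient space. As $\Ld_k$ is simple, we get $\Ls\cong \Ld_k$.
For $k=5$ this gives the contradiction $16\le m\le m(\Ld_5)\le 4$. So $\Ls\cong \Ld_4$.

Consider case (c), where $d\ge 2$ and $\dim \Ls<d^2$. If $p\ge 5$, then the five distinct spaces $\Lh$, $\Lg_{\pm \ga}$, $\Lg_{\pm 2\ga}$ give
\[
\dim \Lg\ge 1+2d+d(d-1)>d^2,
\]
a contradiction. Let $p=3$, so that $\Lg_{3\ga}=\Lh$. For $d=2$ we have $\dim \Lg\ge 5>d^2$. For $d\ge 4$ the spaces $\Lg_{\pm 2\ga}$ and $\Lh$ give
$\dim \Lg\ge d(d-1)+\binom{d}{3}\ge d^2$. So $d=3$ and $\dim \Lg\ge 7$. Then $\Ls$ is a section of $\mathfrak{psl}_3$ of dimension at least $7$,
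and hence $\Ls\cong \mathfrak{psl}_3$.
\end{proof}

Taking $\Ls\cong \Lg$ we obtain a characterization of the two counterexamples in \cite{BM}.

\begin{cor}\label{self}
A simple Lie algebra $\Lg$ over an algebraically closed field of characteristic $p>0$ is isomorphic to a section of $\Out(\Lg)$ if and only if
$p=3$ and $\Lg\cong \mathfrak{psl}_3$, or $p=2$ and $\Lg$ is the $26$-dimensional short root ideal of $F_4$.
\end{cor}

\section{Taut Lie algebras}

It remains to treat the two short root algebras, and to pass to arbitrary fields. For $\mathfrak{psl}_3$ over the prime field, the following result was
obtained by a Gr\"obner basis computation in \cite[Proposition 4.6]{BM}. For $F_4$ it was left open in \cite[Remark 4.7]{BM}.

\begin{prop}\label{split}
A short root algebra $\Lj$ has no complementary subalgebra in $\Der(\Lj)$.
\end{prop}

\begin{proof}
We use the notation following Definition \ref{short}, and list the data for $p=3$ before those for $p=2$. Suppose that $\Lc$ is a complement
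to $\Lj$ in $\Lie(G)$. Then $\Lc\cong \Ll/\Lz$. Through this isomorphism $\Lj$ becomes an $\Ll$-module killed by $\Lz$. As $\Lc$ is perfect and acts
faithfully, this module has a non-trivial composition factor $V$, of dimension at most $7$, respectively $26$.

We first show that $V$ is restricted. Let $e$ be a root vector for the highest root $\theta$ of $H$. The $H$-conjugates of $e$ span an ideal of $\Ll$
containing all root vectors, so they span $\Ll$. If the $p$-character of $V$ is nonzero, then after twisting by an element of $H$ we may assume that it is
nonzero on $e$. Since $e^{[p]}=0$, the element $e$ then acts invertibly on $V$.

The roots $\al$ of $H$ with $\langle \al,\theta^\vee\rangle=1$ form $r$ pairs $\{\al_i,\theta-\al_i\}$, where $r=1$, respectively $r=4$. Their root vectors
span, together with $e$, a Heisenberg algebra with center $\F e$. Let $\La$ be spanned by this algebra and a coroot $h$ with $\theta(h)=1$.
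Then $\Lb=\langle e,e_{\al_1},\ldots ,e_{\al_r}\rangle$ is an abelian ideal of $\La$. An eigenvalue $\chi$ of $\Lb$ on $V$ satisfies $\chi(e)\neq 0$.
So the forms $h\chi$ and $e_{\theta-\al_i}\chi$ are linearly independent. Lemma \ref{blattner} gives $\dim V\ge p^{r+1}$. This is $9$, respectively $32$,
a contradiction.

By Curtis's theorem \cite[II.3.15]{JAN}, $V$ is thus the irreducible $H$-module of some nonzero restricted highest weight $\lambda$, and $\lambda$
vanishes on $\Lz$. For $SL_3$ the center is spanned by $h_1-h_2$. So $\lambda=\theta$ or $\lambda=2\theta$, and the latter gives the Steinberg module of
dimension $27$. For ${\rm Spin}_8$, with central node $2$, the center is spanned by $h_1+h_3$ and $h_1+h_4$. So $\lambda$ is one of
\[
\om_2=\theta,\qquad \om_1+\om_3+\om_4,\qquad \om_1+\om_2+\om_3+\om_4 .
\]
The last two have Weyl orbits of size $96$ and $192$. In both cases we conclude that $\lambda=\theta$ and $V\cong \Ll/\Lz$. By dimension,
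$\Lj$ is isomorphic to the adjoint module of $\Lc$.

Let $t\in \Lc$ correspond to a coroot of $H$. It acts on the adjoint module, and hence on $\Lj$, as an operator with $t^p=t$ and of rank $6$,
respectively $16$. So $t$ is a toral element of $\Lie(G)=\Der(\Lj)$ outside $\Lj$. By \cite[11.8]{BOR}, it is $G$-conjugate to an element of the Lie algebra
of the standard maximal torus. That Lie algebra has $9$, respectively $16$ toral elements, of which $3$, respectively $4$ lie in $\Lj$.
The remaining $6$, respectively $12$ are the coroots of the long roots. The coroot of a long root is nonzero on exactly $4$, respectively $12$ short roots.
So $t$ has rank $4$, respectively $12$ on $\Lj$. This is a contradiction.
\end{proof}

Now let $\Lg$ be a simple Lie algebra over an arbitrary field $K$. Its centroid $L$ is a finite field extension of $K$, and $\Lg$ is central simple over $L$.
Taking commutators with elements of $L$ defines a homomorphism $\Der_K(\Lg)\ra \Der_K(L)$ with kernel $\Der_L(\Lg)$.
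The algebra $\Der_K(L)$ can be large if $L/K$ is inseparable, but we have the following result.

\begin{lem}\label{centroid}
Every homomorphism $\rho\colon \Lg\ra \Der_K(L)$ of Lie algebras over $K$ is zero.
\end{lem}

\begin{proof}
Let $\ell=[L:K]$. If $\rho\neq 0$, choose $v\in L$ and $f\in {\rm Hom}_K(L,K)$ such that $\lambda(x)=f(\rho(x)v)$ is a nonzero linear form on $\Lg$.
Since $\Lg$ is perfect, $\om(x,y)=\lambda([x,y])$ is a nonzero bilinear form. Its radical is an $L$-subspace, because $[cx,y]=[x,cy]$ for $c\in L$.
The radical cannot have codimension one over $L$, since $[Lx,Lx]=0$. So $\om$ has rank at least $2\ell$ over $K$. On the other hand,
\[
\om(x,y)=f(\rho(x)\rho(y)v)-f(\rho(y)\rho(x)v).
\]
Derivations kill $K$, so the first term depends on $y$ only through the class of $\rho(y)v$ in $L/K$. Hence each of the two terms has rank at most $\ell-1$.
This is a contradiction.
\end{proof}

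We can now prove the conjecture of Burde and Moens.

\begin{thm}\label{taut}
Every finite-dimensional simple Lie algebra over a field of characteristic $p>0$ is taut.
\end{thm}

\begin{proof}
Let $\phi\colon \Lg\ra \Der_K(\Lg)$ be a homomorphism. By Lemma \ref{centroid} its image lies in $\Der_L(\Lg)$. Let $\F$ be an algebraic closure of $L$.
The algebra $\ov{\Lg}=\Lg\otimes_L\F$ is simple over $\F$, say of dimension $N$. The map $\phi$ extends to an $\F$-linear homomorphism
\[
\Lg\otimes_K\F\ra \Der(\ov{\Lg}).
\]
Let $\La$ be its image. Suppose that $\phi(\Lg)\not\subseteq \Inn(\Lg)$. Then $\La\not\subseteq \ov{\Lg}$.

We have $\Lg\otimes_K\F=\Lg\otimes_LR$ with $R=L\otimes_K\F$. This algebra is perfect, and $\Lg\otimes_L {\rm rad}(R)$ is a nilpotent ideal.
The quotient by this ideal is the direct sum of the simple algebras $\Lg^\sigma=\Lg\otimes_{L,\sigma}\F$, where $\sigma$ runs through the $K$-embeddings
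$L\ra \F$. A composition series of the $R$-module $R$ shows that all chief factors of $\Lg\otimes_LR$ have dimension $N$.

The image of $\La$ in $\Out(\ov{\Lg})$ is nonzero and perfect. It therefore has a simple quotient, which must be some $\Lg^\sigma$. Extend $\sigma$ to an
automorphism of $\F$. Then $\Lg^\sigma$ is obtained from $\ov{\Lg}$ by applying $\sigma$ to the structure constants. So $\dim \Lg^\sigma=N$ and
$m(\Lg^\sigma)=m(\ov{\Lg})$. By Theorem \ref{small}, $\Lg^\sigma$ is a short root algebra. Since that algebra is defined over $\F_p$, the same is true for $\ov{\Lg}$.

It follows that $\dim \Der(\ov{\Lg})=2N$, and so $\La$ has dimension $N$ or $2N$. In the first case $\La\cong \Lg^\sigma$ is simple. It is then a complement to
$\ov{\Lg}$, contrary to Proposition \ref{split}. In the second case $\La=\Der(\ov{\Lg})$, so every nonzero ideal of $\La$ contains $\ov{\Lg}$.
Then the image of $\Lg\otimes_L{\rm rad}(R)$ is zero, and $\La$ is a direct sum of two simple ideals. They cannot both contain $\ov{\Lg}$.
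This contradiction finishes the proof.
\end{proof}

\begin{ex}
Even for $p>3$ the theorem covers algebras for which the Zassenhaus conjecture fails. Let $L=K(a^{1/p})$ with $a\in K\setminus K^p$. Then
$\Lg=\mathfrak{sl}_2(L)$ is simple over $K$, and $\Out(\Lg)$ contains the simple Lie algebra $\Der_K(L)$, which is a form of $W_1$.
\end{ex}

Theorem \ref{taut} also shows that the tautness hypothesis in \cite[Corollary 5.6 and Proposition 5.9]{BM} holds for every simple Lie algebra.
By those results, a CPA-structure on a simple modular Lie algebra is trivial, unless $p=2$ and it is the adjoint structure.

Our results do not determine all counterexamples to the Zassenhaus conjecture in characteristic $2$ and $3$, and the bound in Corollary \ref{log} depends on $\Lg$.
This leaves the following question.

\begin{prob*}
Is there an absolute bound for the dimension of the simple sections of $\Out(\Lg)$, where $\Lg$ runs through the simple Lie algebras over algebraically closed fields
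of characteristic $2$ and $3$?
\end{prob*}

\end{document}
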